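\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\n}{\mathbf n}
\newcommand{\e}{\mathbf e}
\newcommand{\cS}{\mathcal S}
\newcommand{\bB}{\mathbf B}
\newcommand{\bR}{\mathbf R}
\newcommand{\bJ}{\mathbf J}
\newcommand{\bK}{\mathbf K}
\newcommand{\bO}{\mathbf O}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\exc}{\operatorname{exc}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\title{Sweeping the Brownian sphere with delayed Vorono\"i cells}
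\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the delayed Vorono\"i cells of two typical points of the Brownian sphere for all values of the delay at once. The cells are separated by a simple closed curve, except at a countable dense set of delays where a disk, called a plateau, opens between them. This proves a conjecture of Mourichoux. The plateaus carry the whole volume. As the delay varies, the distances along the separating curve form a self-similar Markov process, reversible with respect to It\^o's measure, and we compute the law of its jumps exactly. As an application, four uniform points of the Brownian sphere form a tree metric with probability $1/4$.
\end{abstract}

\tableofcontents

\section{Introduction}

The Brownian sphere $(\cS,D,\mu)$ is the scaling limit of large random planar maps \cite{LG13,Mi13}. Its geometry seen from one typical point is well understood, since distances to that point are the labels of a Brownian snake. This paper studies the geometry seen from two typical points $x$ and $y$. Put $d=D(x,y)$ and
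\[
h(v)=\frac{D(x,v)-D(y,v)+d}{2}\in[0,d],\qquad u(v)=\frac{D(x,v)+D(y,v)-d}{2}\ge0 .
\]
The sets $U_t=\{h<t\}$ and $V_t=\{h>t\}$ are the open Vorono\"i cells of $x$ and $y$ with delay $2t-d$. Building on the Miermont bijection \cite{Mi09}, Mourichoux \cite{Mo} described the sphere at one fixed delay: it is a quotient of a labelled unicycle, whose cycle is the boundary between the cells. Each delay gives its own unicycle, and it was not known how these are related. At the end of \cite{Mo}, he asks what happens when the delay varies. He conjectures that there are countably many exceptional delays, at which the boundary is not a simple curve and cuts out a macroscopic region.

We prove this conjecture in Theorem \ref{thm:structure}. Almost surely, for every $t\in(0,d)$, both cells are Jordan domains. They have the same boundary, except for a countable dense set of values of $t$. At such a value, the two boundaries form a theta graph, whose third face is called a \textbf{plateau}. All geodesics from a plateau to $x$ or $y$ leave it through a single point. The plateaus have full volume, so that the cells gain volume only by jumps.

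We then identify the dynamics. Let $\e^t$ be the function $u$ read along $\partial V_t$. Theorem \ref{thm:markov} shows that, for the sphere with free volume, $(\e^t)_{t\ge0}$ is an excursion of a Markov process whose states are themselves excursions. This process is reversible with respect to It\^o's measure.

Our main result, Theorem \ref{thm:jumps}, gives the law of its jumps. Along the three edges of the theta graph of a plateau, the function $u$ varies by the same amount $a$, and the intensity of the three paths that it traces is
\[
9\,a^{-4}\,da\;\bB_{a,0}(d\mathsf c)\,\bR_a(d\mathsf p)\,\bR_a(d\mathsf q).
\]
Here $\bR_a$ is the law of a Bessel process of dimension $-3$ from $a$ to $0$, and $\bB_{a,0}$ is the measure on Brownian paths from $a$ to $0$ with free duration. We also obtain the joint law of the volumes of the three faces. In Corollary \ref{cor:tree}, we deduce that for four uniform points $x,y,w,w'$ of the standard Brownian sphere,
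\[
\mathbb P\big(D(x,w)-D(y,w)=D(x,w')-D(y,w')\big)=\frac1{12},
\]
and that these points embed isometrically in a tree with probability $1/4$. Finally, Proposition \ref{prop:dim} shows that the set where $h$ is not locally constant has Hausdorff dimension $3$.

We now turn to earlier work. The closest is \cite{Mo}, whose fixed-delay construction is recalled as Theorem \ref{thm:unicycle} and used throughout. Volumes of Vorono\"i cells with zero delay were studied in \cite{Ch,Gu,Su}; Chapuy's conjecture on them is not addressed here. Bouttier and Guitter computed the law of the distances between three points and of the confluence lengths of their geodesics \cite{BG08,BG09}. The function $h$ is the analogue of the difference profile of the directed landscape, whose non-constancy set was studied in \cite{BGH,GZ}. In a finite planar graph, the closest analogue of our jumps is the transfer of a subtree in Klein's shortest path algorithm \cite{Kl}. Two arguments are adapted from elsewhere. The lens argument of Lemma \ref{lem:ulc} is in the spirit of the proof that filled balls are Jordan domains \cite{MS21}, and Lemma \ref{lem:ties} uses the perturbation argument of \cite{MQ20}.

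Section \ref{sec:prelim} collects the known results that we need. Sections \ref{sec:structure}, \ref{sec:markov} and \ref{sec:jumps} prove the three theorems. Section \ref{sec:appl} contains the applications, and Section \ref{sec:discussion} some open questions.

\section{Some preliminaries}\label{sec:prelim}

This section fixes the notation, and states the facts on geodesics and unicycles on which the proofs rest.

\subsection{Snakes and forests}

Let $\n$ be It\^o's measure of positive Brownian excursions, normalized by $\n(\sup\e>a)=1/(2a)$. Let $\N_a$ be the excursion measure of the Brownian snake from $a$, viewed as a measure on labelled trees with volume $\sigma$ and minimal label $W_*$. For $a,\lambda>0$ and $\kappa=(2\lambda)^{1/4}$, we have \cite{LG99,CLG}
\begin{equation}\label{eq:snake}
2\N_a(W_*\le0)=\frac3{a^2},\quad 2\N_a(1-e^{-\lambda\sigma})=\kappa^2,\quad
2\N_a\big(1-e^{-\lambda\sigma}\1_{W_*>0}\big)=\kappa^2+\frac{3\kappa^2}{\sinh^2(\kappa a)} .
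\end{equation}
A \textbf{free forest} along a path $f$ is a Poisson measure with intensity $2\,ds\,\N_{f(s)}(d\omega)$. A \textbf{positive forest} has the same intensity restricted to $\{W_*>0\}$. A free forest along $f>0$ is positive with probability $\exp(-\int3f^{-2})$.

Let $\mathbb P_a$ be the law of Brownian motion $B$ from $a$, and $T_r$ the hitting time of $r$. Let $\bR_a$ be the law of the solution of $dX=dB-2\,ds/X$ started at $a$ and stopped at $0$. The functions $z^3$ and $z^{-2}$ solve $\frac12f''=3f/z^2$. Hence, for $0<r<a$,
\begin{equation}\label{eq:bessel}
\mathbb E_r\Big[e^{-\int_0^{T_a}3B^{-2}};T_a<T_0\Big]=\Big(\frac ra\Big)^3,\qquad
e^{-\int_0^{T_r}3B^{-2}}\cdot\mathbb P_a=\Big(\frac ra\Big)^2\bR_a\ \text{ on paths stopped at }T_r .
\end{equation}
Finally, $\bB_{a,b}=\int_0^\infty p_T(a,b)\,\mathbb P^T_{a\to b}\,dT$, where $p_T$ is the heat kernel and $\mathbb P^T_{a\to b}$ is the law of the Brownian bridge. The Laplace transform of the duration under $\bB_{a,0}$ at $k^2/2$ is $e^{-k|a|}/k$.

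\subsection{Geodesics in the Brownian sphere}

We work with the free Brownian sphere under $\N_0$. It is homeomorphic to the two-sphere \cite{LGP}, and we orient it by a fair coin toss. A point is \textbf{typical} if it is sampled from $\mu$. The root $x$ and the point $y$ of minimal label are two independent typical points \cite{LG10,LG22}. Multiplying distances by $\lambda$ and volumes by $\lambda^4$ turns $\N_0$ into $\lambda^2\N_0$. ``Almost surely'' means $\N_0$-almost everywhere; by scaling, such statements also hold at unit volume.

Let $o$ be a typical point. The first three facts below follow from Le Gall's description of all geodesics to $o$ \cite[Section 7]{LG10}. The fourth is the main result of \cite{Mohub}.
\begin{itemize}
\item[(G1)] If $v$ lies on a geodesic to $o$ and is not its starting point, the rest of that geodesic is the only geodesic from $v$ to $o$.
\item[(G2)] Every sequence of geodesics to $o$ has a subsequence $\gamma_n$ converging uniformly to a geodesic $\gamma$, in such a way that each point of $\gamma$ other than its starting point lies on $\gamma_n$ for $n$ large.
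\item[(G3)] Two typical points are joined by a unique geodesic. Any two non-trivial geodesics to $o$ coincide near $o$.
\item[(G4)] There are no three geodesics with a common endpoint, otherwise disjoint, such that any two of them form a geodesic.
\end{itemize}
Arguing by contradiction with (G2) gives two consequences.
\begin{itemize}
\item[(G5)] If all geodesics from $v$ to $o$ contain a point $z\ne v$, the same holds for all starting points near $v$.
\item[(G6)] For every $z$ and $r>0$, there is $\rho>0$ such that any geodesic to $o$ which starts outside $B(z,r)$ and meets $B(z,\rho)$ contains $z$.
\end{itemize}

Let $\Gamma$ be the geodesic from $x$ to $y$. Then $h(\Gamma(t))=t$, and $u$ vanishes exactly on $\Gamma$. The function $h$ is $1$-Lipschitz. It is non-increasing along geodesics to $x$ and non-decreasing along geodesics to $y$, while $u$ is non-increasing along both. By (G3), $\{h=0\}=\{x\}$ and $\{h=d\}=\{y\}$.

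\subsection{The coding at a fixed delay}

Under the measure $\U$, take $\e$ distributed according to $\n$, close its time interval into a cycle labelled by $\e$, and graft an independent free forest on each side. This gives a labelled unicycle with two faces, the $x$-face and the $y$-face. The contour of each face is a circle of \textbf{corners}, parametrized by volume, with a continuous label $\ell$. For two corners of the same face, let
\[
D^\circ(s,s')=\ell_s+\ell_{s'}-2\max\Big(\min_{[s,s']}\ell,\min_{[s',s]}\ell\Big).
\]
The distance $D$ is the infimum of the lengths of chains, in which a step from $s$ to $s'$ costs $D^\circ(s,s')$ and moving between corners of the same point of the unicycle is free. The \textbf{source} of a face is its point of minimal label. The \textbf{simple geodesic} $\gamma_s$ visits, for each $\lambda\le\ell_s$, the first corner after $s$ with label $\lambda$. The usual coding under $\N_0$ is the same construction with a tree, which has one face.

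\begin{theorem}[{Mourichoux \cite[Sections 3.3, 3.4, 4.2, 4.4]{Mo}}]\label{thm:unicycle}
Under $\U$, call $x,y$ the two sources and $-t$ the label of $x$. Then for $F\ge0$,
\begin{equation}\label{eq:unicycle}
\N_0\Big[\int_0^dF(\cS,x,y,t)\,dt\Big]=\frac32\,\U\big[F(\cS,x,y,t)\big].
\end{equation}
The images of the faces are $\{h\le t\}$ and $\{h\ge t\}$. The image of the cycle is a simple curve $\eta=\{h=t\}$, rooted at $\Gamma(t)$, along which $u=\e$. Moreover:
\begin{itemize}
\item[\rm(C1)] In each face, the distance to the source is $\ell-\min\ell$, and the geodesics to the source are the simple geodesics.
\item[\rm(C2)] Two distinct corners have the same image if and only if they are corners of the same point or are at $D^\circ$-distance $0$. The second possibility never involves a point with several corners.
\end{itemize}
\end{theorem}

Properties (C1) and (C2) are the unicycle versions, stated in \cite{Mo}, of the results of \cite{LG07,LGP,LG10} for the tree coding. Since $\U$ is invariant under mirror symmetry, \eqref{eq:unicycle} holds for oriented spheres. For almost every $t$, we can thus speak of ``the unicycle at level $t$''.

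By (C2), $\gamma_s$ and $\gamma_{s'}$ pass through the same point at a label $\lambda<\ell_s\wedge\ell_{s'}$ if and only if $\ell\ge\lambda$ on one of the two intervals between $s$ and $s'$. So, for almost every $\lambda$, the interior points $z$ of simple geodesics with label $\lambda$ correspond to the excursion intervals $I(z)$ of $\ell$ above $\lambda$, and $\gamma_s$ contains $z$ exactly when $s\in I(z)$.

Let $D^V\ge D$ be the chain distance that only uses the $y$-face. For $\zeta\in\eta$ and $v$ in the $y$-face, put
\[
\exc(\zeta,v)=\tfrac12\big(\ell_\zeta+D^V(\zeta,v)-\ell_v\big)\ge0 .
\]
This quantity is non-decreasing when $v$ moves along a geodesic to $y$. A chain from $v$ to $x$ stays in the $y$-face until it first visits the cycle, and $D(x,\zeta)=t+\ell_\zeta$. Therefore, on the $y$-face,
\begin{equation}\label{eq:exc}
h(v)-t=\min_{\zeta\in\eta}\exc(\zeta,v),\qquad \ell_v=u(v)-(h(v)-t).
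\end{equation}

We will need to localize distances. For an interval $A$ of corners, let $D_A$ be the chain distance that only uses corners and subintervals of $A$. The \textbf{rim} of $A$ consists of the running minima of $\ell$ seen from either end of $A$, and of the corners of $A$ whose point has a corner outside $A$.

\begin{lemma}[Locality]\label{lem:local}
If a chain starts in $A$ and is not a $D_A$-chain, there is a $D_A$-chain of no greater length from the same corner to the rim. The same holds for $D^V$-chains, with only corners of the $y$-face counted in the definition of the rim.
\end{lemma}
\begin{proof}
Consider the first move that is not allowed for $D_A$, and let $s$ be its starting corner. If it is a free move, $s$ is on the rim. Otherwise, it uses an interval that leaves $A$ through an end $\alpha$. A corner $s''$ of minimal label between $\alpha$ and $s$ is on the rim, and going there costs $\ell_s-\ell_{s''}$, which is at most the cost of the move.
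\end{proof}

\section{Delayed Vorono\"i cells for all delays}\label{sec:structure}

We now describe all the level sets of $h$ simultaneously.

\begin{theorem}[Structure of the cells]\label{thm:structure}
Almost surely, there is a countable dense set $\mathcal E\subset(0,d)$ such that the following holds.
\begin{enumerate}
\item For every $t\in(0,d)$, the cells $U_t$ and $V_t$ are Jordan domains. If $t\notin\mathcal E$, then $\partial U_t=\partial V_t=\{h=t\}$.
\item If $t\in\mathcal E$, then $\partial U_t\cup\partial V_t$ is a theta graph with faces $U_t$, $V_t$ and a third Jordan domain $P_t$. One of its two vertices, $z_t$, lies on every geodesic from $P_t$ to $x$ or $y$.
\item The plateaus $P_t$, $t\in\mathcal E$, have full volume.
\end{enumerate}
\end{theorem}

We call $z_t$ the \textbf{fork} and the other vertex $z'_t$ the \textbf{summit}. The three open edges are denoted by $p$ (between $U_t$ and $P_t$), $q$ (between $P_t$ and $V_t$) and $c$ (between $U_t$ and $V_t$).

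\subsection{The cells are Jordan domains}

\begin{lemma}\label{lem:ulc}
Almost surely, for every $\eps>0$ there is $\delta>0$ such that any two points $v,v'$ with $D(v,v')<\delta$ are joined by a path of diameter less than $\eps$ on which $h\ge h(v)\wedge h(v')$. The same holds with the constraint $h\le h(v)\vee h(v')$.
\end{lemma}
\begin{proof}
By symmetry, we treat the first claim. Suppose it fails for pairs $v_n,v'_n$ converging to $v$, and put $m_n=h(v_n)\wedge h(v_n')$. We have $v\ne y$, since otherwise the geodesics to $y$ would provide a path. By (G2), we may assume that geodesics from $v_n$ and $v_n'$ to $y$ converge to geodesics $\gamma,\gamma'$ from $v$. For small $r>0$ and large $n$, they pass through $\gamma(r)$ and $\gamma'(r)$, and $h\ge m_n$ on them. It remains to join $\gamma(r)$ to $\gamma'(r)$ by a small path in $\{h\ge m_n\}$.

This is immediate if $\gamma=\gamma'$. If $m_n\le h(v)$ infinitely often, we go through $v$. In the remaining case, $h>h(v)$ on $\gamma$ and $\gamma'$ except at $v$. By (G1), these geodesics are disjoint until they merge, so they form a Jordan curve. It avoids $x$, because $v\neq x$ by (G3). Let $O$ be its side not containing $x$.

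A geodesic from $w\in O$ to $x$ meets this curve, so $h(w)\ge h(v)$. In case of equality, it meets the curve at $v$, and $h$ is constant between $w$ and $v$. This segment, followed by either $\gamma$ or $\gamma'$, is then a geodesic to $y$, which contradicts (G1). So $h>h(v)$ on $\overline O\setminus\{v\}$. By the Schoenflies theorem, $\gamma(r)$ and $\gamma'(r)$ are joined in $\overline O\setminus\{v\}$ by a path whose diameter tends to $0$ with $r$. By compactness, $h\ge m_n$ on this path for $n$ large.
\end{proof}

Convergence of curves will always mean uniform convergence after reparametrization.

\begin{proposition}\label{prop:jordan}
Almost surely, for every $t\in(0,d)$, $U_t$ and $V_t$ are Jordan domains. The curves $\partial U_s$ and $\partial V_s$, rooted at $\Gamma(s)$, both converge to $\partial U_t$ as $s\uparrow t$, and to $\partial V_t$ as $s\downarrow t$.
\end{proposition}
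\begin{proof}
Identify $\cS$ with the Riemann sphere by a homeomorphism sending $x,y$ to $0,\infty$. The set $U_t$ contains the geodesics from its points to $x$, and its complement contains the geodesics from its points to $y$. Both sets are thus connected, and $U_t$ is a bounded simply connected domain. It is uniformly locally connected by Lemma \ref{lem:ulc}, so it is a Jordan domain by Moore's theorem \cite[Chapter VI]{Ne}. The same applies to $V_t$.

In the sense of Carath\'eodory kernels, $U_s$ converges to $U_t$ as $s\uparrow t$, and to $\cS\setminus\overline{V_t}$ as $s\downarrow t$. The complements $\{h\ge s\}$ are locally connected uniformly in $s$, by Lemma \ref{lem:ulc}. In this situation, the normalized Riemann maps converge uniformly on the closed disk \cite[Corollary 2.4]{Po}. The limit curves are simple and $\Gamma$ is continuous, so the rooted curves converge. The claim for $\partial V_s$ is symmetric.
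\end{proof}

\subsection{Forks}

Fix $t\in(0,d)$ and $v$ with $h(v)=t$. By (G2), $v\in\partial U_t$ if and only if some geodesic from $v$ to $x$ leaves $\{h=t\}$ immediately. The symmetric statement holds for $\partial V_t$.

Suppose that a geodesic from $v$ to $x$ stays in $\{h=t\}$ up to a last point $z\ne v$. We then call $z$ a \textbf{fork at level $t$}. The distance to $y$ also decreases at unit speed between $v$ and $z$, so this segment is the beginning of a geodesic to $y$. By (G1), $z$ has a unique geodesic to $x$ and a unique geodesic to $y$. The latter leaves $\{h=t\}$ immediately: otherwise its beginning would be the beginning of a second geodesic to $x$. Thus the definition is symmetric in $x$ and $y$, and $z\in\partial U_t\cap\partial V_t$.

By (G1) again, the interior points of the segment lie outside $\overline{U_t}\cup\overline{V_t}$. By (G5), they have a neighborhood whose geodesics to $x$ and $y$ all go through $z$. In particular, there are countably many forks. Finally, (G4) shows that no fork lies on $\Gamma$, so $u(z)>0$.

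\begin{lemma}[No ties]\label{lem:ties}
Almost surely, each level contains at most one fork.
\end{lemma}
\begin{proof}
By (G3), the geodesics from a typical point $w$ to $x$ and $y$ are unique and start together, so $w$ determines a fork $z(w)$. It suffices to show that, for typical $w,w'$, the event $\{h(w)=h(w'),\,z(w)\ne z(w')\}$ is negligible.

We use the identification of the Brownian sphere with $\sqrt{8/3}$-Liouville quantum gravity \cite{MS,GM,AHS}. Up to an equivalent change of measure, $\cS$ with $x$, $y$ and a third typical point is the Riemann sphere marked at $0,\infty,1$, with a metric and a measure defined by a Liouville field $\phi$. Let $g\ge0$ be smooth with compact support in $\mathbb C\setminus\{0,1\}$. For $b\in\R$, the law of $\phi+bg$ is equivalent to that of $\phi$, by the Cameron--Martin theorem. Adding $bg$ multiplies the length element by $e^{bg/\sqrt6}$, and replaces $\mu$ by an equivalent measure.

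On the event above, the points just after $z(w)$ on the geodesic from $w$ to $x$ satisfy $h<h(w)$. They are therefore not on the geodesics from $w$ and $w'$ to $y$. They are not on the geodesic from $w'$ to $x$ either, since this would force $z(w')=z(w)$. So, for some $g$ in a fixed countable family, the following event $A_g$ holds: $h(w)=h(w')$, a geodesic from $w$ to $x$ meets $\{g>0\}$, and the three other distances are realized by paths avoiding the support of $g$.

Fix $(\phi,w,w')$, and suppose that $A_g$ holds for $\phi+bg$ and $\phi+b'g$ with $b<b'$. The three other distances are the same for both fields, hence so is $D(w,x)$. But the geodesic from $w$ to $x$ for $b'$ is strictly shorter for $b$, a contradiction. So $A_g$ holds for at most one $b$. By Fubini's theorem and the equivalence of laws, $A_g$ is negligible.
\end{proof}

\begin{lemma}\label{lem:twoarcs}
Almost surely, no fork $z$, at a level $t$, is an endpoint of two different components of $\partial U_t\setminus\partial V_t$.
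\end{lemma}
\begin{proof}
Suppose it is, and choose points $v,v'$ in the two components. They are not in $\partial V_t$, so all their geodesics to $y$ go through $z$, by Lemma \ref{lem:ties}. In particular, $u(v)=u(z)+D(v,z)$, and similarly for $v'$. Choose rationals $r,R>0$ with $u(z)<R$ and $u(v)\wedge u(v')>u(z)+4r$.

Consider the unicycle at a level $s\in(t-\eps,t)$, with $\eps$ small. By Proposition \ref{prop:jordan} and (G5), its cycle contains points close to $v$ and $v'$ whose geodesics to $y$ go through $z$. This is not the case for the root $\Gamma(s)$. Hence, on the arc between these two points that avoids the root, all labels of the $y$-face are at least $\ell_z$. The geodesic from $z$ to $x$ meets the cycle at a point $\zeta$ close to $z$, which therefore belongs to this arc. By \eqref{eq:exc}, $\ell_\zeta=u(\zeta)\le u(z)\le\ell_z+\eps$.

So the following event $B_\eps$ holds at level $s$. For some integer $k\in[0,R/\eps]$, the path $\e$ goes down from $k\eps+2r$ to $(k+2)\eps$, and then returns to $k\eps+2r$ before any tree of the $y$-face goes below $k\eps$.

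For each $k$, the integral under $\n$ of the number of such downcrossings is $1/(4r-4\eps)$. By the Markov property and \eqref{eq:bessel}, each one is followed by a suitable return with probability $(\eps/r)^3$. Thus $\U(B_\eps)=O(\eps^2)$. By Fatou's lemma and \eqref{eq:unicycle}, the event that we started from has measure at most $\liminf\frac32\eps^{-1}\U(B_\eps)=0$ for each $r,R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Let $\mathcal E$ be the set of levels containing a fork. If $t\notin\mathcal E$, every point of $\{h=t\}$ lies in $\partial U_t\cap\partial V_t$. With Proposition \ref{prop:jordan}, this gives the first claim.

Let $t\in\mathcal E$, with fork $z$. The open set $W=\cS\setminus(\overline{U_t}\cup\overline{V_t})$ is not empty, so the two Jordan curves are different. They share the two points $z$ and $\Gamma(t)$. Each component of $\partial U_t\setminus\partial V_t$ is therefore a crosscut of the Jordan domain $\cS\setminus\overline{V_t}$. It splits this domain into two Jordan domains. One contains $U_t$; call the other $W_0$. Then $W_0$ is a component of $W$, and its boundary meets $\partial U_t\cap\partial V_t$ only at the endpoints of the crosscut.

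A geodesic from $W_0$ to $x$ or $y$ stays in $W$ until it reaches a fork, which must be $z$. So $z$ is an endpoint of the crosscut. By Lemma \ref{lem:twoarcs}, there is only one crosscut, and the second claim follows.

A typical point lies in a plateau by (G3), which is the third claim. Since $\mu$ has full support and $h$ is continuous with range $[0,d]$, the set $\mathcal E$ is dense.
\end{proof}

We record that $\overline{P_t}$ is the set of points of $\{h\ge t\}$ having a geodesic to $y$ through $z_t$, and that $u=u(z_t)+D(z_t,\cdot)$ on it. All geodesics from $p$ to $y$ go through $z_t$. Each point of $q$ has a geodesic to $y$ through $z_t$ and another one avoiding it.

\subsection{Confluence at the fork}

The next lemma says that geodesics reach a fork from a single direction. It will be used in Section \ref{sec:jumps}.

\begin{lemma}\label{lem:nobranch}
Almost surely, for every $t\in\mathcal E$, any two geodesics from $\overline{P_t}\setminus\{z_t\}$ to $z_t$ coincide near $z_t$.
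\end{lemma}
\begin{proof}
Otherwise, by (G1) and (G5), there is a set of positive measure of pairs $w,w'\in P_t$ whose geodesics to $z=z_t$ are disjoint except at $z$. These two arms lie in $P_t$, while the geodesics from $z$ to $x$ and $y$ lie in $U_t$ and $V_t$. Up to exchanging $w$ and $w'$, the cyclic order of the four arms is $x,w,w',y$. So the arms towards $x$ and $w'$ are on opposite sides of the geodesic $\gamma$ from $w$ to $y$.

Code $\cS$ by a labelled tree rooted at the typical point $w$, with source $y$. Call spine the branch from $w$ to $y$. The source splits the contour into two intervals $H_1,H_2$. By (C2), their images are the two closed sides of the Jordan curve formed by $\gamma$ and the spine. Given the labelled spine, the subtrees in $H_1$ and $H_2$ form two independent Poisson measures, namely free forests restricted to the trees that stay above $\ell_y$ \cite{LG15}. By symmetry, assume that the arm from $w'$ arrives on the side of $H_1$.

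On the one hand, this arm merges with $\gamma$ at $z$, so $\ell_z$ is the value of a local minimum of the labels in a subtree of $H_1$. Given the spine, a fixed number is almost surely not such a value. Indeed, there are countably many such values in each tree, and the claim follows from Fubini's theorem and scaling.

On the other hand, let $v_0$ be a point of the arm towards $x$, close to $z$. It is interior to a geodesic from $x$ to $w$. By (G1) and (G2), there is a rational corner $s\in H_2$, with image $v$ close to $v_0$, such that every geodesic from $v$ to $w$ runs in the open side of $H_2$ until $z$, and then follows $\gamma$ backwards. By Lemma \ref{lem:local}, $D$ and $D_{H_2}$ agree locally in that open side, so $D_{H_2}(s,z)=D(v,z)$. Write $\gamma[\lambda]$ for the point of $\gamma$ with label $\lambda$, represented by a corner in $H_2$. The function
\[
\lambda\longmapsto D_{H_2}(s,\gamma[\lambda])+\ell_w-\lambda
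\]
equals $D(v,w)$ for $\lambda\ge\ell_z$, and is strictly larger for $\lambda<\ell_z$. Hence $\ell_z$ belongs to a countable set determined by the spine and the subtrees of $H_2$. By conditional independence, these two descriptions of $\ell_z$ are almost surely incompatible.
\end{proof}

\section{The Markov property in the delay}\label{sec:markov}

We next follow the labelled boundary as $t$ increases. Let $\mathcal C$ be the space of continuous real paths modulo non-decreasing reparametrization, with the uniform distance minimized over parametrizations. A Brownian excursion can be recovered from its class by counting crossings of small intervals, so we view $\n$ as a measure on $\mathcal C$. For $0<t<d$, let $\e^t\in\mathcal C$ be the function $u$ read along $\partial V_t$, starting from $\Gamma(t)$ and keeping $V_t$ on the right. Set $\e^t=0$ for $t=0$ and $t\ge d$.

\begin{theorem}[Markov property]\label{thm:markov}
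Under $\N_0$, the following holds.
\begin{enumerate}
\item The process $(\e^t)$ is c\`adl\`ag, and continuous outside $\mathcal E$. For $0<t<d$, its left limit $\e^{t-}$ is $u$ read along $\partial U_t$.
\item There are probability measures $\mathbf P_{\e}$, defined for $\n$-almost every $\e$, such that for every $t>0$, on $\{d>t\}$ and given $(\e^s)_{s\le t}$, the process $(\e^{t+s})_{s\ge0}$ has law $\mathbf P_{\e^t}$. These laws are self-similar, with time scaling like the values of $\e$. The law of $\e^t$ on $\{d>t\}$ is
\[
9\Big(\int\frac{ds}{(\e_s+t)^3}\Big)\exp\Big(-3\int\frac{ds}{(\e_s+t)^2}\Big)\,\n(d\e).
\]
\item The occupation measure of $(\e^t)_{0<t<d}$ is $\frac32\n$. For every $s>0$, the measure $\n(d\e)\,\mathbf P_\e(\e^s\in d\e',\,\e^s\ne0)$ is symmetric.
\end{enumerate}
\end{theorem}
\begin{proof}
The first claim follows from Proposition \ref{prop:jordan} and Theorem \ref{thm:structure}. At the two ends, we use that $\{h\le t\}$ shrinks to $x$ as $t\downarrow0$, and $\{h\ge t\}$ to $y$ as $t\uparrow d$.

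Consider the unicycle at level $t$. By (C2), the oriented topological disk $\overline{V_t}$ is determined by $\e$ and the forest of the $y$-face. By \eqref{eq:exc}, so are the functions $h-t$ and $u$ on it. Hence $(\e^{t+s})_{s\ge0}$ is a function of $\e$ and this forest, which commutes with scaling. Let $\mathbf P_\e$ be its law when the forest is free. In the same way, $t$ and $(\e^s)_{s\le t}$ are functions of $\e$ and the forest of the $x$-face.

Under $\U$, the two forests are independent given $\e$. So \eqref{eq:unicycle} yields the Markov property for almost every $t$, and scaling yields it for every $t$. The forest of the $x$-face stays above $-t$ with probability $\exp(-3\int(\e_s+t)^{-2}ds)$. Differentiating in $t$ and multiplying by $3/2$ gives the law of $\e^t$, again for every $t$ by scaling.

The occupation measure is given by \eqref{eq:unicycle}. The measure in the last claim is thus $2/3$ times the law of $(\e^t,\e^{t+s})$ under $\N_0\otimes\1_{\{0<t<d-s\}}dt$. Exchanging $x$ and $y$ and reversing the orientation preserves $\N_0$, and changes $(\e^t)$ into $(\e^{(d-t)-})$. This proves the symmetry.
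\end{proof}

\section{The law of the plateaus}\label{sec:jumps}

In this section, we compute the intensity of the jumps. For a plateau $P=P_t$, let $\mathsf c,\mathsf p,\mathsf q\in\mathcal C$ be the function $u-u(z_t)$ read along $c,p,q$, from the summit to the fork. All three start at $a=D(z_t,z_t')>0$ and end at $0$. Put
\[
X(P)=(\mathsf c,\mathsf p,\mathsf q,v_U,v_P,v_V),\qquad (v_U,v_P,v_V)=\big(\mu(U_t),\mu(P_t),\mu(V_t)\big).
\]
Define a measure $\bJ$ on such tuples as follows. The paths are distributed according to
\[
\int_0^\infty a^{-4}\,da\;\bB_{a,0}(d\mathsf c)\,\bR_a(d\mathsf p)\,\bR_a(d\mathsf q).
\]
Given the paths, take six independent forests: $v_U$ is the total volume of free forests along $\mathsf c$ and $\mathsf p$, $v_P$ that of positive forests along $\mathsf p$ and $\mathsf q$, and $v_V$ that of free forests along $\mathsf c$ and $\mathsf q$.

\begin{theorem}[Law of the plateaus]\label{thm:jumps}
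For every measurable $F\ge0$,
\[
\N_0\Big[\sum_{t\in\mathcal E}F(X(P_t))\Big]=9\,\bJ[F].
\]
\end{theorem}

\begin{remark}
This gives the jump measure of $(\e^t)$. The path $\e^{t-}$ is the loop formed by $\mathsf c$ and $\mathsf p$, and $\e^t$ is the loop formed by $\mathsf c$ and $\mathsf q$. Both are rooted at their minimum, shifted so that this minimum is $0$, and oriented by a common fair coin. Since $\mathsf p$ and $\mathsf q$ have different durations, every $t\in\mathcal E$ is a jump time.
\end{remark}

Theorem \ref{thm:unicycle} says nothing about the negligible set of levels $\mathcal E$. We therefore look at the unicycle just before a jump. There, the plateau is almost visible, and its imminent capture is decided in a small neighborhood of the fork. Away from that neighborhood, the Poisson structure is unaffected. This identifies the law up to a constant, which we compute at the end.

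\subsection{The unicycle just before a jump}

Consider the unicycle at a level $t$, and a point $z$ of the $y$-face for which $I(z)$ is defined. \emph{We subtract $\ell_z$ from all labels.} Fix $r,\rho>0$ with $4\rho<r$.

Say that $(t,z)$ is \textbf{split} if the two ends of $I(z)$ lie in two different trees $\omega_1,\omega_2$, whose roots have labels $a_1<r<a_2$. Up to mirror symmetry, $I(z)$ runs from $\omega_1$ to $\omega_2$. Three paths start from the root of $\omega_2$:
\begin{itemize}
\item the arc of the cycle to the root of $\omega_1$ that is not covered by $I(z)$;
\item the arc of the cycle to the root of $\omega_1$ that is covered by $I(z)$;
\item the branch of $\omega_2$ leading to the end of $I(z)$.
\end{itemize}
Stop the first at its last visit to the labels $\pm r$, and the other two at their first visit to the label $r$. The stopped paths and the trees grafted along them form the \textbf{outer part}. The rest of the unicycle is the \textbf{inner part}. Let $X(t,z)$ consist of the labels along the three stopped paths, and of the volumes of the $x$-face, of $I(z)$, and of the rest of the $y$-face.

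The contour of the $y$-face is cut into four consecutive intervals $A_1,O_1,A_2,O_2$. Here $A_1$ covers the inner part of the cycle and contains $\omega_1$. The interval $O_1\subset I(z)$ covers the second and third stopped paths. The interval $A_2$ covers the subtree above the end of the third stopped path. The point $z$ has a corner in $A_1$ and one in $A_2$.

Concatenate $A_1$ and $A_2$ into a single interval, and let $D^\inn$ be its chain distance. Let $G$ be the event that $(t,z)$ is split and that both of the following hold:
\begin{itemize}
\item[$G^\out$:] all labels in $O_1$ are larger than $3\rho$;
\item[$G^\inn$:] the running minima seen from the two ends of the concatenation are at $D^\inn$-distance larger than $3\rho$ from $z$.
\end{itemize}
A chain from $z$ of length at most $3\rho$ only visits labels at most $3\rho$. On $G^\out$, such a chain does not visit $O_1$, and deleting $O_1$ does not change the cost of its steps. Apply Lemma \ref{lem:local} to $A_1\cup O_1\cup A_2$. We find that
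\begin{equation}\label{eq:inner}
\text{on $G$, the $D^V$-chains from $z$ of length at most $3\rho$ are determined by the inner part.}
\end{equation}

\begin{lemma}\label{lem:approx}
Almost surely, the following holds for every plateau $P$, with level $t_0$ and fork $z_0$, and every $\delta>0$. Take $r$ small enough, then $\rho$ small enough. If $t<t_0$ is close enough to $t_0$, and $z\ne z_0$ is close enough to $z_0$ on the geodesic from $z_0$ to $y$, then $G$ holds and $X(t,z)$ is within distance $\delta$ of $X(P)$.
\end{lemma}
\begin{proof}
We argue along sequences $(t_n,z_n)$, with cycles $\eta_n$, and write $z_0'$ for the summit. By (G1) and (G6), for any fixed neighborhood of $z_0$ and $n$ large,
\begin{equation}\label{eq:funnel}
\text{a geodesic to $y$ started outside it contains $z_n$ if and only if it contains $z_0$.}
\end{equation}

\emph{The branches.} By (G5), all geodesics to $y$ from points near a given point of $p$ go through $z_0$. The curve $\eta_n$ contains such points, by Proposition \ref{prop:jordan}. On the other hand, $\Gamma$ avoids $z_n$. So $I(z_n)$ covers part of the cycle, but not its root. Since $z_n\notin\eta_n$, the ends of $I(z_n)$ lie in two different trees.

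The branches leading to these ends form a simple arc $b_n$, which joins the two roots through $z_n$. By (C1) and (C2), $b_n\setminus\{z_n\}$ is the set of points of $\overline{V_{t_n}}$ having both a geodesic to $y$ through $z_n$ and one avoiding $z_n$. By \eqref{eq:funnel}, $b_n$ contains any given compact subarc of $q$ for $n$ large.

Conversely, suppose that $v_n\in b_n$ converges to $v\notin\{z_0,z_0'\}$. By \eqref{eq:funnel}, $v_n$ has a geodesic to $y$ through $z_0$ and one avoiding $z_0$. In particular, $h(v_n)\le t_0$ and $v_n\notin P$. By (G2), $v$ also has geodesics of both kinds, and $h(v)=t_0$. Hence $v\in q$. Since $P\cup q\cup V_{t_0}$ is a neighborhood of $v$, we get $v_n\in q$ for $n$ large.

It follows that $b_n$ consists of a subarc of $q$ and of two end pieces, which shrink to $z_0$ and $z_0'$. The first piece contains $z_n$, because $z_n\notin q$. So one root tends to $z_0$, the other tends to $z_0'$, and the branch from the latter to $z_n$ converges to $\overline q$.

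\emph{Paths and volumes.} By Proposition \ref{prop:jordan}, the two arcs of $\eta_n$ between the roots converge to $\overline c$ and $\overline p$. The arc containing $\Gamma(t_n)$ is the one that converges to $\overline c$, because $u>0$ on $\overline p$. By \eqref{eq:exc}, the labels along the three paths converge to $\mathsf c,\mathsf p,\mathsf q$. So $(t_n,z_n)$ is split if $r<a$ and $n$ is large. Stopping the paths has a small effect when $r$ is small, since $\mathsf p$ and $\mathsf q$ are positive before their endpoint.

The image of $I(z_n)$ is the set of points of $\{h\ge t_n\}$ having a geodesic to $y$ through $z_n$. It shrinks to $\overline P$, and $U_{t_n}$ exhausts $U_{t_0}$. Since $\mu(\partial P)=0$ by Theorem \ref{thm:structure}, the three volumes converge.

\emph{The event $G$.} Fix $r$. The simple geodesics from the two ends of $O_1$ start at distance $r$ from $z_n$, go through $z_0$, and merge at the label $\min_{O_1}\ell$. By (G2), their subsequential limits start in $\overline P\setminus\{z_0\}$, and these limits merge before $z_0$ by Lemma \ref{lem:nobranch}. By (G2) again, $\liminf_n\min_{O_1}\ell>0$. This holds along all sequences, which gives $G^\out$ for small $\rho$.

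The two ends of $A_1\cup O_1\cup A_2$ have labels $\pm r$ and do not belong to $I(z_n)$. Their simple geodesics thus start at distance at least $r$ from $z_n$ and avoid $z_n$. By (G6), they avoid $B(z_0,4\rho)$ when $\rho$ is small and $n$ is large. The running minima from the two ends lie on these geodesics. On $G^\out$, a $D^\inn$-chain from $z_n$ of length at most $3\rho$ is also a $D$-chain, so $G^\inn$ holds.
\end{proof}

\subsection{Detecting the jump locally}

Let $\eps>0$ with $\eps^2\le\rho/2$. For $z$ as above, let $z^+$ be the point at distance $\eps^2$ from $z$ on the geodesic from $z$ to $y$. Let $E$ be the event that $z^+$ exists and:
\begin{itemize}
\item[(E1)] some $\zeta\in\eta$ with $D^V(\zeta,z)\le\rho/4$ satisfies $\exc(\zeta,z)<\eps$;
\item[(E2)] every $\zeta\in\eta$ with $D^V(\zeta,z)\le\rho$ satisfies $\exc(\zeta,z^+)\ge\eps$.
\end{itemize}
This is a local version of the condition $h(z)<t+\eps\le h(z^+)$. By \eqref{eq:inner}, on $G$ it depends only on the inner part.

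Let $w$ be a typical point, $\gamma_w$ its geodesic to $y$, and $dz$ the length measure on $\gamma_w$. Let $P(w)$ be the plateau containing $w$, with level $t_0$ and fork $z_0$. Define a measure on pairs $(t,z)$ by
\[
\pi_w=\eps^{-3}\,\1_E\,\1_{\{0<t<t_0\}}\,dt\,dz .
\]

\begin{lemma}\label{lem:select}
The mass of $\pi_w$ is at most $1+2D(w,y)/\rho$. For fixed $\rho$, almost surely, it tends to $1$ as $\eps\to0$. Apart from a vanishing mass, $\pi_w$ is carried by pairs $(t,z)$ tending to $(t_0,z_0)$, with $z$ strictly after $z_0$ on $\gamma_w$.
\end{lemma}
\begin{proof}
By (E1) and \eqref{eq:exc}, we have $t_0\le h(z)<t+\eps$, so $t\in(t_0-\eps,t_0)$. Fix such a $t$. Suppose that $E$ holds at $z$ and at a later point $\tilde z$ of $\gamma_w$, at a distance between $\eps^2$ and $\rho/2$. Let $\zeta$ be given by (E1) for $\tilde z$. Then $D^V(\zeta,z)\le\rho$ and $\exc(\zeta,z^+)\le\exc(\zeta,\tilde z)<\eps$, which contradicts (E2) for $z$. So $E$ holds on a set of length at most $\eps^2$ in each stretch of $\gamma_w$ of length $\rho/2$. The bound follows.

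Now let $\eps\to0$, and consider $t\in(t_0-\eps,t_0)$, $z\in\gamma_w$ and $\zeta\in\eta$ with $\exc(\zeta,z)<\eps$. We have $D(x,\zeta)+D(\zeta,z)\le D(x,z)+2\eps$. Along any convergent subsequence, $z$ tends to a point of $\gamma_w$ between $w$ and $z_0$, and $\zeta$ tends to a point of $\partial U_{t_0}$ on the geodesic from that point to $x$. The limit of $\zeta$ is therefore $z_0$. Thus, uniformly in such triples,
\[
D(\zeta,z_0)\to0\qquad\text{and}\qquad D^V(\zeta,z)=2\exc(\zeta,z)+\ell_z-\ell_\zeta=D(z,z_0)+o(1).
\]

If $E$ holds, (E1) gives $D(z,z_0)\le\rho/4+o(1)$. Then every $\zeta$ with $\exc(\zeta,z^+)<\eps$ is within $D^V$-distance $\rho$ of $z$, so (E2) gives $h(z^+)\ge t+\eps$. Conversely, if $h(z)<t+\eps\le h(z^+)$, then $z$ tends to $z_0$, and both (E1) and (E2) hold.

So, for small $\eps$, the event $E$ holds exactly on the segment of length $\eps^2$ that precedes the first point of $\gamma_w$ where $h=t+\eps$. Since $h$ is $1$-Lipschitz, this segment lies strictly after $z_0$ as soon as $t>t_0-\eps+\eps^2$. The lemma follows.
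\end{proof}

\subsection{Factorization}

Let $\bK[F]=\N_0[\sum_{t\in\mathcal E}F(X(P_t))]$. We first prove that $\bK$ is a multiple of $\bJ$.

Let $\bO_{r,\pm}$ be defined like $\bJ$, with three changes: $a$ is restricted to $(r,\infty)$, the paths $\mathsf p,\mathsf q$ are stopped at $r$, and $\bB_{a,0}$ is replaced by $\bB_{a,\pm r}$. Under $\bO_{r,\pm}$, the event $G^\out$ means that the positive forests stay above $3\rho$. For $v\in\R_+^3$, write $F_v$ for the function $F$ with $v$ added to the three volumes.

\begin{lemma}\label{lem:factor}
There are measures $m_\pm$ on $\R_+^3$, depending on $r,\rho,\eps$, such that for every $F\ge0$,
\begin{equation}\label{eq:factor}
\N_0\Big[\int\mu(dw)\,\pi_w\Big(\1_G\,\frac{F(X)}{v_P}\Big)\Big]
=\sum_\pm\int m_\pm(dv)\;\bO_{r,\pm}\big[\1_{G^\out}F_v\big],
\end{equation}
where $X=X(t,z)$, and $v_P$ is the volume of $I(z)$.
\end{lemma}
\begin{proof}
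In this proof, constant factors may depend on $r,\rho,\eps$. The set of $w\in V_t$ such that $z\in\gamma_w$ has volume $v_P$. By \eqref{eq:unicycle}, the left-hand side is thus a constant times
\[
\U\Big[\int_\R d\lambda\sum_{z:\ \ell_z=\lambda}\1_{E\cap G}\,F(X)\Big].
\]
The two mirror cases contribute equally. In each of them, $z$ is specified by two consecutive trees $\omega_1,\omega_2$ of the $y$-face that go below $\lambda$.

We apply the Palm formula to these two trees. By Vervaat's theorem, an It\^o excursion rerooted at a time chosen with Lebesgue measure, and shifted to start at $0$, is distributed according to $\frac12\bB_{0,0}$. After subtracting $\lambda$ from the labels, we obtain a constant times the measure
\[
da_1\,da_2\;\bB_{a_2,a_1}(df)\;\1_{\{g>0\}}e^{-\int3g^{-2}}\,\bB_{a_2,a_1}(dg)\;
\N_{a_1}(d\omega_1;W_*<0)\,\N_{a_2}(d\omega_2;W_*<0),
\]
restricted to $0<a_1<r<a_2$. Here $f$ and $g$ are the labels on the arcs that are respectively uncovered and covered by $I(z)$. The forest of the $y$-face along $g$ is positive, and the other forests along the cycle are free. We now cut each of the three paths.

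For $f$, use the strong Markov property of the reversed path at its exit time from $(-r,r)$. The stopped path has measure $\bB_{a_2,\pm r}$, according to the side of exit. Given this side, the measure of the remainder does not depend on it or on $a_2$.

For $g$, use the strong Markov property at the hitting time of $r$, and \eqref{eq:bessel}. The stopped path has measure $(r/a_2)^2\bR_{a_2}$, and the measure of the remainder depends only on $r$ and $a_1$.

For $\omega_2$, the end of $I(z)$ lies in the first subtree that starts from an exit point of $(r,\infty)$ and reaches $0$. By the special Markov property \cite{LG95}, these subtrees form a Poisson measure with intensity $\N_r$ per unit of exit local time. By the first moment formula for this local time \cite[Chapters IV and V]{LG99}, the branch to an exit point is a Brownian path from $a_2$ stopped at $r$, with a free forest on each side. Being the first to reach $0$ means that the forest on the side of $I(z)$ is positive. By \eqref{eq:bessel}, the stopped branch again has measure $(r/a_2)^2\bR_{a_2}$. It carries one positive forest and one free forest, and the subtree above it has measure $\N_r(\,\cdot\,;W_*<0)$, independently.

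For each sign, the measure is therefore the product of $\bO_{r,\pm}$ and of a measure on inner parts. By \eqref{eq:inner}, $\1_{E\cap G}$ is the product of $\1_{G^\out}$ and of a function of the inner part. We weight the inner measure by this function and by the constants, and let $m_\pm$ be its image under the three inner volumes.
\end{proof}

\begin{proposition}\label{prop:multiple}
There is a finite constant $C_0$ such that $\bK=C_0\bJ$.
\end{proposition}
\begin{proof}
Call $F$ a test function if it is bounded, uniformly continuous, and vanishes unless $a\ge\delta$, $v_P\ge\delta$ and $v_U+v_P+v_V\le1/\delta$, for some $\delta>0$.

The measure $\Lambda=e^{-\sigma}\N_0(d\cS)\mu(dw)$ is finite, and $D(w,y)$ is integrable under it. Let $\eps\to0$, then $\rho\to0$, then $r\to0$. Lemmas \ref{lem:approx} and \ref{lem:select} and dominated convergence show that
\[
\Lambda\Big[|\pi_w(1)-1|+\pi_w\Big(\1_{G^c}+\1_G\cdot\big(1\wedge\operatorname{dist}(X,X(P(w)))\big)\Big)\Big]\longrightarrow0 .
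\]
Indeed, the bound of Lemma \ref{lem:select} dominates the first limit, after which the integrand is bounded. Choose a sequence $(r_n,\rho_n,\eps_n)\to0$ along which this convergence holds. Since the plateaus have full volume, the left-hand side of \eqref{eq:factor} then converges to $\bK[F]$ for every test function $F$.

We can take $\rho_n$ so small, compared with $r_n$, that $G^\out$ fails with vanishing measure under $\bO_{r_n,\pm}$ on the sets where $a\ge\delta$ and the volumes are bounded. Then $\bO_{r_n,\pm}[\1_{G^\out}F_v]$ converges to $\bJ[F_v]$, uniformly in $v$. Choosing $F\ge0$ with $\bJ[F_v]$ bounded below on a given bounded set of $v$, we see that the measures $m_++m_-$ are locally bounded. Let $m$ be a subsequential vague limit. We get
\[
\bK[F]=\int m(dv)\,\bJ[F_v]
\]
for test functions. Both sides are carried by $\{a>0,\,v_P>0\}$, so the identity holds for all $F\ge0$.

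It remains to see that $m$ is a finite multiple of $\delta_0$. Write $|v|$ for the sum of the three coordinates, and $\widehat m(\theta)=\int e^{-\theta|v|}m(dv)$. For $s,\theta>0$,
\[
\bK\big[\1_{\{a>s\}}e^{-\theta|v|/s^4}\big]=\widehat m(\theta/s^4)\;\bJ\big[\1_{\{a>s\}}e^{-\theta|v|/s^4}\big],
\]
and the last factor is finite and positive. Multiplying lengths by $s$ turns $\bK$ into $s^2\bK$. It also turns $\bJ$ into $s^2\bJ$, because $a^{-4}da$ contributes $s^3$ and $\bB_{a,0}$ contributes $s^{-1}$. So $\widehat m$ is constant. It is finite, since
\[
\widehat m(1)\,\bJ[v_Pe^{-|v|}]\le\bK[v_Pe^{-|v|}]=\N_0[\sigma e^{-\sigma}]<\infty .
\]
Hence $m=C_0\delta_0$ with $C_0<\infty$.
\end{proof}

\subsection{Computing the constant}

For $k,\kappa>0$, write $C=C(a)=\kappa\coth(\kappa a)$, so that $C'=\kappa^2-C^2$. The function
\[
\psi_{k,\kappa}(a)=e^{-ka}\Big(C^2+kC+\frac{k^2-\kappa^2}3\Big)
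\]
satisfies $\psi''=(k^2+6(C^2-\kappa^2))\psi$. It is bounded at infinity and equivalent to $a^{-2}$ at $0$.

\begin{lemma}[Laplace transform of the volumes]\label{lem:laplace}
Let $\alpha,\beta,\kappa>0$, and put $k_1^2=2(\alpha^2+\kappa^2)$, $k_2^2=2(\beta^2+\kappa^2)$ and $k^2=2(\alpha^2+\beta^2)$. Then
\[
\bJ\Big[e^{-(\alpha^4v_U+\kappa^4v_P+\beta^4v_V)/2};\,a\in da\Big]=\psi_{k_1,\kappa}(a)\,\psi_{k_2,\kappa}(a)\,\frac{e^{-ka}}k\,da .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:snake}, the two forests along $\mathsf c$ contribute $e^{-k^2T/2}$, where $T$ is the duration of $\mathsf c$. This integrates to $e^{-ka}/k$. The two forests along $\mathsf p$ contribute $\exp(-\int(\Phi(\mathsf p)-3\mathsf p^{-2}))$, with $\Phi=k_1^2/2+3(C^2-\kappa^2)$. Since $\frac12\psi_{k_1,\kappa}''=\Phi\psi_{k_1,\kappa}$, the Feynman--Kac formula and \eqref{eq:bessel} give, for $r<a$,
\[
\psi_{k_1,\kappa}(a)=\psi_{k_1,\kappa}(r)\,\frac{r^2}{a^2}\;\bR_a\Big[e^{-\int_0^{T_r}(\Phi(\mathsf p)-3\mathsf p^{-2})}\Big].
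\]
Letting $r\to0$ shows that $\mathsf p$ contributes $a^2\psi_{k_1,\kappa}(a)$. The path $\mathsf q$ is treated in the same way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jumps}]
Take $\alpha<\beta$, $\lambda_1=\alpha^4/2$ and $\lambda_2=\beta^4/2$. The function $t\mapsto\mu(U_t)$ increases only by jumps. Summing the jumps of $\exp(-\lambda_1\mu(U_t)-\lambda_2(\sigma-\mu(U_t)))$ gives
\[
e^{-\lambda_1\sigma}-e^{-\lambda_2\sigma}=\sum_{t\in\mathcal E}e^{-\lambda_1v_U-\lambda_2v_V}\big(e^{-\lambda_1v_P}-e^{-\lambda_2v_P}\big).
\]
The integral of the left-hand side under $\N_0$ is $(\beta^2-\alpha^2)/2$. For the right-hand side, we use Lemma \ref{lem:laplace} with $\kappa=\alpha$ and with $\kappa=\beta$.

In both cases, one of $k_1,k_2$ equals $2\kappa$ and the other equals $k$. Write $\psi=\psi_{k,\kappa}$. Since $\psi_{2\kappa,\kappa}=C^2-\kappa^2$, the density in the lemma is
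\[
\frac{(\psi''-k^2\psi)e^{-ka}}{6k}=\frac{d}{da}\,\frac{(\psi'+k\psi)e^{-ka}}{6k}.
\]
Its integral over $(\eps,\infty)$ is
\[
\frac{e^{-2k\eps}}{6k}\big(2C(\eps)+k\big)\big(C(\eps)^2-\kappa^2\big)
=\frac{e^{-2k\eps}}{6k}\Big(\frac2{\eps^3}+\frac k{\eps^2}\Big)-\frac{\kappa^2}{18}+O(\eps).
\]
Subtracting the two cases and letting $\eps\to0$, Proposition \ref{prop:multiple} gives $(\beta^2-\alpha^2)/2=C_0(\beta^2-\alpha^2)/18$. Hence $C_0=9$.
\end{proof}

\section{Applications}\label{sec:appl}

We give two consequences: an exact probability for four points, and the dimension of the set where $h$ varies.

\subsection{Tree metrics}

Four points embed isometrically in a tree if and only if the two largest of the three sums $D(x,y)+D(w,w')$, $D(x,w)+D(y,w')$ and $D(x,w')+D(y,w)$ are equal.

\begin{corollary}\label{cor:tree}
Let $x,y,w,w'$ be independent uniform points of the Brownian sphere of unit volume. Then
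\[
\mathbb P\big(h(w)=h(w')\big)=\mathbb E\Big[\sum_{t\in\mathcal E}\mu(P_t)^2\Big]=\frac1{12},
\]
and the four points embed isometrically in a tree with probability $1/4$.
\end{corollary}
\begin{proof}
The first equality follows from Theorem \ref{thm:structure}. Apply Lemma \ref{lem:laplace} with $\alpha=\beta=1$. Write $s=\kappa^2$, $j=\sqrt{2+2s}$ and $K=2j+2$. Using $C'=s-C^2$, one checks that $9\psi_{j,\kappa}^2e^{-2a}$ is the derivative of $-Q(C)e^{-Ka}$, where
\[
Q(C)=3C^3+(6j-3)C^2+q_1C+\frac{sq_1+(j^2-s)^2}K,\qquad q_1=\frac92j^2-6j+3 .
\]
Expanding at $a=\eps$ gives
\[
\int_\eps^\infty9\psi_{j,\kappa}^2e^{-2a}\,da=\frac3{\eps^3}-\frac9{\eps^2}+\frac{12}\eps+g(s)+O(\eps),\qquad
g(s)=4s-j(6+s)+\frac{s(4-s)}{j+1}.
\]
By Theorem \ref{thm:jumps}, for $\theta>0$,
\[
\N_0\Big[e^{-\sigma/2}\sum_{t\in\mathcal E}\big(1-e^{-\theta\mu(P_t)}\big)\Big]
=\frac{g(1)-g(\sqrt{1+2\theta})}2=\frac\theta2-\frac{\theta^2}{48}+O(\theta^3),
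\]
where we used $g(1+\xi)=-9-\xi-\frac{11}{24}\xi^2+O(\xi^3)$. Therefore $\N_0[e^{-\sigma/2}\sum\mu(P_t)^2]=1/24$. Since $\N_0[\sigma^2e^{-\sigma/2}]=1/2$, scaling gives the value $1/12$.

The event $h(w)=h(w')$ is the equality of the last two sums. Almost surely on this event, $w$ and $w'$ are in the same plateau, with fork $z$, and both sums equal $D(x,z)+D(y,z)+D(w,z)+D(w',z)$. This is strictly larger than the first sum, because $z\notin\Gamma$. By exchangeability, the event that the points embed in a tree is, up to a null set, a disjoint union of three events of probability $1/12$.
\end{proof}

\subsection{The non-constancy set}

Let $\mathcal N=\cS\setminus\bigcup_{t\in\mathcal E}P_t$. This is the set of points near which $h$ is not constant.

\begin{proposition}\label{prop:dim}
Almost surely, $\mathcal N$ has Hausdorff dimension $3$.
\end{proposition}
\begin{proof}
Every point of $\mathcal N\setminus\{x,y\}$ lies on some $\partial U_t$ or $\partial V_t$. It therefore has a geodesic to $x$ and a geodesic to $y$ that meet only at their starting point. The set of points with two such disjoint geodesics has dimension at most $3$ \cite{MQ}.

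For the lower bound, $h$ is Lipschitz, so by Eilenberg's inequality \cite[2.10.25]{Fe} it is enough to show that $\eta=\{h=t\}$ has dimension at least $2$ for almost every $t$. Fix a small $\delta>0$, and let $r$ be a small enough dyadic number. We use three standard facts.
\begin{itemize}
\item Every ball of radius $r'$ has volume at most $(r')^{4-\delta}$, for $r'$ small \cite{LG07}.
\item The labels are $(1/4-\delta)$-H\"older in contour time.
\item The volume grafted along the cycle in the $y$-face is a stable subordinator of index $1/2$. So each interval of the cycle in a grid of mesh $r^2$ carries volume at least $r^{4+\delta}$, by the Borel--Cantelli lemma.
\end{itemize}
Suppose that a ball of radius $r$ meets the images of $M$ grid intervals. In each of them, pick a point mapped into the ball, and take the contour interval of length $r^{4+\delta}$ that starts there. At least $M/3$ of these contour intervals are disjoint. Since $D\le D^\circ$, they are mapped into the concentric ball of radius $r^{1-5\delta}$. Hence $M\le3r^{-22\delta}$.

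The image of Lebesgue measure on the cycle thus gives mass at most $3r^{2-22\delta}$ to balls of radius $r$. The mass distribution principle concludes the proof.
\end{proof}

In particular, the points with disjoint geodesics to two fixed typical targets already have the same dimension as the set of all two-armed geodesic stars, which is $3$ \cite{LG22,MQ}.

\section{Discussions and remarks}\label{sec:discussion}

\subsection{About the generator}

Theorem \ref{thm:jumps} gives the jump measure of $(\e^t)$, and the volume of the cells is the sum of its jumps. We have not proved that the process $(\e^t)$ itself is purely discontinuous, nor that the jump measure characterizes its semigroup. We expect both to be true. The Markov process could then be defined from a Dirichlet form on It\^o's excursion space, with no reference to the Brownian sphere.

\subsection{About other metrics}

Lemma \ref{lem:ulc}, Proposition \ref{prop:jordan} and the definition of forks only use planarity and the confluence properties (G1)--(G3). Lemma \ref{lem:ties} only adds a perturbation argument. It is natural to ask whether Theorem \ref{thm:structure} holds for Liouville quantum gravity with any parameter. The Markov property and the law of the plateaus rely on the coding by labelled trees, which is only available in the Brownian case.

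\end{document}
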